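# Immersed $q$-convex hypersurfaces bound: a sharp Hadamard theorem in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le q\le n-1$. We prove that every closed, strictly $q$-convex hypersurface immersed in a complete $(n+1)$-manifold with $\mathrm{Ric}_q\ge0$ bounds a unique compact immersed manifold, built from handles of index less than $q$. The same holds in every Cartan–Hadamard manifold, and under negative lower curvature bounds with a sharp convexity threshold. The bound $n-1$ is optimal for both the convexity and the curvature hypothesis. We deduce exactly which closed manifolds occur as strictly $q$-convex hypersurfaces. We also show that, in a complete ambient space, the rational homology spheres found by Colombo and Onti are simply connected, are never exotic spheres, and are standard spheres when $n\le6$.

## 1. Introduction

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n+1\ge3$, and $\Sigma$ is a closed connected $n$-manifold. We fix an immersion $f:\Sigma\to M$ with unit normal $\nu$. The principal curvatures $k_1\le\dots\le k_n$ are the eigenvalues of $A=\nabla\nu$.

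The immersion is *$q$-convex* if $k_1+\dots+k_q\ge0$, and *strictly $q$-convex* if this sum is positive. A smooth function is *strictly $q$-convex* if its Hessian has positive trace on every tangent $q$-plane. We write $\mathrm{Ric}_q\ge c$ if $\sum_{i=1}^q\sec(e_0,e_i)\ge c$ for all orthonormal $e_0,\dots,e_q$.

A *filling* of $f$ is a compact connected manifold $W$ with $\partial W=\Sigma$, together with an immersion $F:W\to M$ that extends $f$ and for which $\nu$ points outward.

**Theorem A.** *Let $1\le q\le n-1$, and assume one of the following.*

* **(a)** *$M$ is complete, and for some $\kappa\ge0$ we have $\mathrm{Ric}_q\ge-q\kappa^2$ and $k_1+\dots+k_q>q\kappa$.*
* **(b)** *$M$ is complete, $\mathrm{Ric}_q\ge0$, $\mathrm{Ric}_q>0$ along $f(\Sigma)$, and $f$ is $q$-convex.*
* **(c)** *$M$ carries a strictly $q$-convex function $\psi$ with compact sublevel sets, and $f$ is $q$-convex.*

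*Then $f$ has a filling $(W,F)$. It is unique up to a diffeomorphism that fixes $\Sigma$ and commutes with the maps to $M$. Moreover, $W$ has a handle decomposition with all indices at most $q-1$.*

Every Cartan–Hadamard manifold carries a function as in (c), namely the squared distance from a point. Section 9 shows that the theorem fails for $q=n$ in every $M$, that the inequality for $k_1+\dots+k_q$ in (a) must be strict, and that $\mathrm{Ric}>0$ does not suffice even for strictly convex $f$.

### Previous results

*The case $q=1$.* Hadamard's theorem was extended to space forms by do Carmo and Warner [dCW], and to Cartan–Hadamard manifolds by Alexander [Al]. Following Gromov, Eschenburg [Es] proved that a strictly convex hypersurface in a complete manifold with $\sec\ge0$ bounds an immersed ball. Andrews [An] treated $\sec\ge-\kappa^2$ and $k_1>\kappa$.

*The case $q=2$.* Huisken and Sinestrari [HS] constructed fillings in $\mathbb R^{n+1}$ by mean curvature flow with surgery. Brendle and Huisken [BH] constructed a flow with surgery under (a), for embedded hypersurfaces that already bound a domain.

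*General $q$ in Euclidean space.* Developing a slicing method of Gromov [G1], You and Zhang [YZ] recently constructed fillings of strictly $(n-1)$-convex hypersurfaces of $\mathbb R^{n+1}$. This settled Yau's problem on immersed hypersurfaces of constant scalar curvature. See also Li [Li] for related work in space forms.

*General $q$ in curved spaces.* The strongest earlier statement that I know is Gromov's [G2, §5.3(c)], as quoted in [YZ]. It gives a filling when $M$ is complete, $\sec\ge0$, and $f$ is strictly $q$-convex with $q\le n/2$.

*Topology.* When $W$ is given, its handle structure is due to Sha [Sh1] and Wu [Wu], and to Xiong [Xi] for negative curvature bounds. For immersions with no given filling, Colombo and Onti [CO] obtained vanishing theorems for real Betti numbers, using the Bochner technique of Petersen and Wink [PW].

### What is new

The new content of Theorem A is the existence and uniqueness of $W$ in variable curvature, in the whole possible range $q\le n-1$, with no sign condition on the sectional curvature. It has the following consequences.

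**Corollary B.** *Under the hypotheses of Theorem A, $H_i(\Sigma;G)=0$ for $q\le i\le n-q$ and every abelian group $G$. If $q=2$, then $\Sigma$ is diffeomorphic to $S^n$ or to a connected sum of $S^{n-1}$-bundles over $S^1$.*

**Corollary C (classification).** *Let $q\le n-1$, and let $M$ be Cartan–Hadamard, or complete with $\mathrm{Ric}_q\ge0$. A closed connected $n$-manifold admits a strictly $q$-convex immersion in $M$ if and only if it bounds a compact manifold that immerses in $M$ and has a handle decomposition with indices at most $q-1$.*

Now put $k=\lceil n/2\rceil$. A curvature operator is *$k$-positive* if the sum of its $k$ smallest eigenvalues is positive. Let $c_0$ be the minimum over $f(\Sigma)$ of the average of these $k$ eigenvalues, and let $H=\frac1n\sum k_i$.

**Corollary D (sphere theorem).** *Let $n\ge3$, and let $M$ be complete with $k$-positive curvature operator. Suppose that $f$ is convex, or that $f$ is $k$-convex and $H\le\frac{n-k}{n}\sqrt{c_0/(k-1)}$ with strict inequality somewhere. Then $\Sigma$ is simply connected and has a rationally acyclic filling $W$. Moreover, $W$ is diffeomorphic to a ball, and hence $\Sigma$ to $S^n$, in each of the following cases:*

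1. *$n\le6$;*
2. *$H_*(\Sigma;\mathbb Z)$ is torsion-free;*
3. *$f$ is convex and the curvature operator is also $3$-positive.*

Without completeness, Colombo and Onti [CO, Corollaries 1 and 3] prove that an oriented $\Sigma$ satisfying these hypotheses is a rational homology sphere with finite fundamental group. Completeness is necessary for our stronger conclusion. We do not decide whether torsion can occur when $n\ge7$.

**Corollary E.** *Every closed connected hypersurface of positive scalar curvature immersed in a Cartan–Hadamard manifold has a filling.*

### Method

A general $M$ has no hyperplanes to slice by. As in [Es], we instead move inward at constant speed, and we build $W$ as an increasing union of collars. The difficulty is to decide consistently which sheets to identify when the moving front becomes singular.

Near a limit point, a collar is a union of curved half-spaces. We show that $(n-1)$-convexity forces any two of them to have connected intersection, and any three to meet. The first fact makes the identification of sheets well defined, and the second makes it transitive. No genericity or classification of singularities is needed.

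The barriers of Section 4 are a form of Calabi's trick. The conformal change in Section 3 is of the kind used in [Br]. Lemma 1 is a real analogue of Słodkowski's results on minima of $q$-plurisubharmonic functions.

## 2. Two local lemmas

Convex combinations of strictly $q$-convex functions are strictly $q$-convex. For $q\le n-1$, such functions are also strictly $(n-1)$-convex.

**Lemma 1 (three half-spaces meet).** *Let $v_1,v_2,v_3$ be strictly $(n-1)$-convex functions near $p\in M$, not necessarily distinct, with $v_i(p)\ge0$. Then $p$ lies in the closure of $\{v_1>0,\ v_2>0,\ v_3>0\}$.*

*Proof.* Otherwise $m=\min_i v_i$ has a local maximum at $p$. After subtracting a small multiple of $\operatorname{dist}(p,\cdot)^2$ from each $v_i$, we have $m(p)>\max_{\partial B}m$ for a small ball $B$ about $p$.

Now add small constants to the $v_i$. By Sard's theorem we can arrange that $0$ is a regular value of each $v_i-v_j$, $i\ne j$, and of $(v_1-v_2,\,v_1-v_3)$. The new functions are still strictly $(n-1)$-convex, and the new $m$ has a maximum at an interior point $p'$ of $B$.

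Relabel so that $v_1,\dots,v_j$ are the functions equal to $m$ at $p'$. Some convex combination $w$ of them has $dw(p')=0$, since otherwise some direction would increase all of them. The set $S=\{v_1=\dots=v_j\}$ is a submanifold of dimension at least $n-1$, and $w=m$ on $S$ near $p'$. Hence $\nabla^2w\le0$ on $T_{p'}S$. This contradicts the strict $(n-1)$-convexity of $w$. ∎

**Lemma 2 (two half-spaces have connected intersection).** *Let $v_1,v_2$ be strictly $(n-1)$-convex near $p$, with $v_i(p)=0$ and $dv_i(p)\neq0$. Then $p$ has arbitrarily small relatively compact open neighbourhoods $V$ such that $V\cap\{w_1>0,\ w_2>0\}$ is connected whenever $w_1,w_2$ are sufficiently $C^2$-close to $v_1,v_2$ on $\overline V$.*

*Proof.* Suppose first that $dv_2(p)$ is not a negative multiple of $dv_1(p)$. Choose coordinates $(z,t)\in\mathbb R^n\times\mathbb R$ centred at $p$ with $\partial_tv_i(p)>0$ for $i=1,2$. Take $V=\{|z|<\delta,\ |t|<s\}$, with $s$ and then $\delta$ small. On $\overline V$ we then have $\partial_tv_i>0$, and $v_i>0$ where $t=s/2$. These conditions persist for the $w_i$. Every point of the set in question is therefore joined within that set, by a vertical segment, to the disc $t=s/2$.

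In the remaining case, rescale so that $dv_2(p)=-dv_1(p)$. On the $n$-dimensional space $\ker dv_1(p)$, the Hessian of $v_1+v_2$ has positive trace on every hyperplane. It thus has at least two positive eigenvalues there. Choose coordinates $(y,z,t)\in\mathbb R^2\times\mathbb R^{n-2}\times\mathbb R$ centred at $p$ such that, at $p$, we have $dt=dv_1$ and $D_y^2(v_1+v_2)>0$.

The zero set of $v_i$ is locally a graph $t=g_i(y,z)$. Put $G=g_2-g_1$. At the origin,
$$G=0,\qquad dG=0,\qquad D_y^2G=D_y^2(v_1+v_2)>0.$$
Take $V=\{|y|<r,\ |z|<\delta,\ |t|<s\}$, choosing $s$, then $r$, then $\delta$ small. On $\overline V$ we then have:

* $\partial_tv_1>0>\partial_tv_2$ and $|g_i|<s$;
* $D_y^2G>0$;
* $G>0$ for $r/2\le|y|\le r$.

These conditions are $C^2$-open, so it suffices to deduce connectedness from them.

The set in question is $\{g_1<t<g_2\}$, which is fibred by intervals over $\{G>0\}$. The function $G$ is convex in $y$, so from any point there is a ray in the $y$-plane along which $G$ does not decrease. This joins every point of $\{G>0\}$ to the shell $\{r/2\le|y|<r,\ |z|<\delta\}$. The shell lies in $\{G>0\}$, and it is connected because $y\in\mathbb R^2$. ∎

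## 3. Parallel hypersurfaces

We assume the hypotheses of Theorem A through Section 7. In cases (b) and (c), put $\kappa=0$.

In cases (a) and (b), put $M_0=M$ and $\phi=1$. In case (c), put
$$c=\max_\Sigma\psi\circ f,\qquad M_0=\{\psi<c+1\},\qquad\phi=e^{\Lambda(\psi-\min\psi)},$$
with $\Lambda>0$ to be chosen. For orthonormal $e_0,\dots,e_q$ set
$$Q=\sum_{i=1}^q\Big(\sec(e_0,e_i)+\phi^{-1}\nabla^2\phi(e_i,e_i)\Big).$$
In case (c) we have $\phi^{-1}\nabla^2\phi\ge\Lambda\nabla^2\psi$, so we can fix $\Lambda$ such that $Q>0$ on the compact set $\overline{M_0}$. In all cases, $\phi\ge1$ and $Q\ge-q\kappa^2$ on $M_0$.

Let $\hat g$ be a complete metric on $M$ equal to $\phi^{-2}g$ on $M_0$. **Distances, geodesics, focal points and parallel hypersurfaces will refer to $\hat g$. Hessians, curvatures and $q$-convexity will refer to $g$.** In cases (a) and (b) the two metrics coincide.

For a cooriented hypersurface in $M_0$, write
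$$\mu=\frac{k_1+\dots+k_q}{q\phi}.$$

**Lemma 3.** *Let $\gamma:[0,t_1]\to M_0$ be a unit speed geodesic leaving a cooriented hypersurface $S$ in the inward normal direction, with no focal point of $S$ on it. Let $\mu(t)$ be the value of $\mu$ for the parallel hypersurface $S_t$ at $\gamma(t)$. If $\mu(0)>\kappa$, then $\mu(t)>\kappa$ on $[0,t_1]$ and $t_1<1/(\mu(0)-\kappa)$.*

*Moreover, the inward parallel hypersurfaces $\Sigma_t$ of $f$ satisfy $\mu>\kappa$ for all small $t>0$.*

*Proof.* The $S_t$ move with velocity $-\phi\nu$. Their induced metrics and second fundamental forms satisfy the standard equations [HP]
$$\partial_tg_{ij}=-2\phi h_{ij},\qquad \partial_th_{ij}=\nabla^{S_t}_i\nabla^{S_t}_j\phi+\phi\,(R_{i\nu j\nu}-h_{il}h^l_j).$$
The intrinsic Hessian of $\phi$ equals $\nabla^2\phi-(\partial_\nu\phi)h$. Transport orthonormal tangent vectors $e_1,\dots,e_q$ by $e_i'=\phi Ae_i$. They remain orthonormal, and
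$$\frac d{dt}h(e_i,e_i)=\phi|Ae_i|^2+\phi\sec(\nu,e_i)+\nabla^2\phi(e_i,e_i)-(\partial_\nu\phi)\,h(e_i,e_i).$$
Since $\phi'=-\phi\,\partial_\nu\phi$, the function $y=(q\phi)^{-1}\sum_i h(e_i,e_i)$ satisfies
$$y'=\frac1q\sum_i|Ae_i|^2+\frac Qq\ \ge\ y^2+\frac Qq\ \ge\ y^2-\kappa^2.\tag{1}$$
Thus $(y-\kappa)'\ge(y-\kappa)^2$ while $y\ge\kappa$. The first assertion follows, because $\mu(t)$ is the minimum of $y(t)$ over all initial frames.

The last assertion holds by continuity in case (a). In cases (b) and (c) it follows from (1), since $y(0)\ge0$ and $Q>0$ near $f(\Sigma)$. ∎

## 4. Collars and barriers

**Definition.** A *collar of depth* $T\in(0,\infty)$ is a connected manifold $U$ with boundary $\Sigma$, together with an immersion $F:U\to M$ extending $f$ for which $\nu$ points outward. We give $U$ the length metric of $F^*\hat g$, put $d=\operatorname{dist}(\cdot,\Sigma)$, and require:

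* $d<T$ on $U$, and $\{d\le t\}$ is compact for every $t<T$;
* in case (c), $\psi\circ F\le c+\frac12$.

For small $T$, the normal exponential map makes $\Sigma\times[0,T)$ a collar. A filling is a collar of any depth $T>\max d$. In case (c) this uses that $\psi$ has no local maximum, so that $\psi\circ F\le c$ on a filling.

Let $U$ be a collar of depth $T$. For $x\in\Sigma$, let $\gamma_x$ be the inward unit speed normal geodesic in $U$. Since the sublevel sets of $d$ are compact, every point of $U$ is joined to $\Sigma$ by a shortest path, which is a segment of some $\gamma_x$. Such a segment has no focal point before its end. Lemma 3, applied to a fixed $\Sigma_t$, gives a constant $T_0$ such that $d\le T_0$ on every collar. Hence
$$\text{every collar of depth greater than }T_0\text{ is a filling.}\tag{2}$$

Let $\overline U$ be the metric completion of $U$. For small $\varepsilon>0$, every point of $U$ is within $\varepsilon$ of the compact set $\{d\le T-\varepsilon\}$, so $\overline U$ is compact. The maps $d$ and $F$ extend continuously, $F(\overline U)\subset M_0$, and
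$$Z:=\overline U\setminus U=\{d=T\}.$$

Call $x\in\Sigma$ a *foot point* of $a\in\overline U\setminus\Sigma$ if $\gamma_x$ is defined on $[0,d(a))$, satisfies $d(\gamma_x(t))=t$ there, and tends to $a$ as $t\to d(a)$.

Suppose that $a_j\to a$, that $x_j$ is a foot point of $a_j$, and that $x_j\to x$. For $t<d(a)$, the segments $\gamma_{x_j}|_{[0,t]}$ converge in the compact set $\{d\le t\}$ to $\gamma_x|_{[0,t]}$, and $\operatorname{dist}(\gamma_x(t),a)\le d(a)-t$. So $x$ is a foot point of $a$. It follows that the foot points of $a$ form a nonempty compact set, and that the foot points of nearby points lie close to this set.

**Lemma 4 (barriers).** *Let $\xi\in\overline U\setminus\Sigma$. Put $p=F(\xi)$ and $\ell=d(\xi)$, and let $K$ be the set of foot points of $\xi$. There are open sets $O\supset K$ in $\Sigma$ and $B\ni p$ in $M$, a constant $C_0>0$, and a smooth function $(x,z)\mapsto\rho_x(z)$ on $O\times B$ with the following properties.*

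1. *Each $\rho_x$ has no critical points, and $\rho_x(p)=\ell$ for $x\in K$.*
2. *The function $e^{-C\rho_x}$ is strictly $q$-convex on $B$ for all $x\in O$ and $C\ge C_0$.*
3. *There is a continuous map $(x,z)\mapsto s_x(z)\in\overline U\setminus\Sigma$, defined where $\rho_x(z)\le T$, such that*
$$F(s_x(z))=z,\qquad d(s_x(z))\le\rho_x(z).$$
4. *If $a\in\overline U$ is close enough to $\xi$ and $x$ is any foot point of $a$, then $(x,F(a))\in O\times B$ and*
$$\rho_x(F(a))=d(a),\qquad s_x(F(a))=a.$$

*Proof.* Choose $t_0\in(0,\ell/2)$ so small that $(x,t)\mapsto\gamma_x(t)$ identifies $\Sigma\times[0,2t_0)$ with $\{d<2t_0\}$, and that $\mu>\kappa$ on $\Sigma_{t_0}$. For $x\in\Sigma$ consider the hypersurface
$$S_x=\big\{\gamma_y\big(t_0-\varepsilon\operatorname{dist}_\Sigma(x,y)^2\big):\ y\text{ near }x\big\}\subset\{d\le t_0\}.$$
It is tangent to $\Sigma_{t_0}$ at $\gamma_x(t_0)$. Fix $\varepsilon>0$ so small that $S_x$ satisfies $\mu>\kappa$ at that point, for every $x$.

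Let $t\mapsto\Phi_x(y,t)$ be the unit speed geodesic of $M$ that leaves $F(S_x)$ at time $t_0$, in the inward normal direction, from the point with parameter $y$. Then $\Phi_x(x,t)=F(\gamma_x(t))$ whenever the right side is defined.

*No focal points.* Let $x\in K$ and $t_0<t\le\ell$. Along $\Phi_x(x,\cdot)$, the hypersurface $\Sigma_{t_0}$ has no focal point before time $\ell$. Its index form on normal fields vanishing at time $t$ is therefore nonnegative. The index form of $S_x$ is obtained from it by adding a positive definite form in the value of the field at $t_0$.

An $S_x$-Jacobi field $J$ with $J(t)=0$ makes the index form of $S_x$ vanish, so $J(t_0)=0$. The initial condition of an $S_x$-Jacobi field then gives $J'(t_0)=0$, and thus $J=0$. Hence $S_x$ has no focal point up to and including time $\ell$.

*The functions.* It follows that $(x,y,t)\mapsto(x,\Phi_x(y,t))$ is a local diffeomorphism along the compact set $\{(x,x,\ell):x\in K\}$. It maps this set injectively onto $K\times\{p\}$. It therefore maps an open neighbourhood of this set diffeomorphically onto a product $O\times B$. Write the inverse as
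$$(x,z)\mapsto(x,y_x(z),\rho_x(z)).$$
Property 1 is immediate.

The level sets of $\rho_x$ are parallel hypersurfaces of $S_x$. By Lemma 3, for $x\in K$ the form $-\nabla^2\rho_x$ has positive trace on every $q$-plane in $\ker d\rho_x(p)$. By compactness of $K$ and of the Grassmannian, there is $C_0$ such that $C_0\,d\rho_x^2-\nabla^2\rho_x$ has positive trace on every $q$-plane at $p$. After shrinking $O$ and $B$, this holds on all of $O\times B$. Property 2 follows from
$$\nabla^2e^{-C\rho}=Ce^{-C\rho}\,(C\,d\rho^2-\nabla^2\rho).$$

*The sections.* For $x\in K$, the geodesic $\Phi_x(x,\cdot)$ lifts to $\gamma_x$. Shrink $O$ and $B$ so that $3\ell/4<\rho_x<5\ell/4$, and so that each geodesic $\Phi_x(y_x(z),\cdot)$ lifts from $S_x$ to $U\setminus\Sigma$ on $[t_0,3\ell/4]$, ending at a point where $d>\ell/2$.

The continuation of this lift cannot reach $\Sigma$ before time $5\ell/4$. It satisfies $d\le t$ at time $t$, because $S_x\subset\{d\le t_0\}$. The sublevel sets of $d$ are compact, so the lift exists for all $t<\min(T,5\ell/4)$. If $T<5\ell/4$, it converges in $\overline U$ as $t\to T$. The convergence is uniform in $(x,z)$, since the lifts have unit speed.

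Let $s_x(z)$ be the value of the lift at time $\rho_x(z)$. This gives property 3. For $a$ and $x$ as in property 4, the point $(x,x,d(a))$ lies in the domain of the diffeomorphism above and is sent to $(x,F(a))$. The corresponding lift is $\gamma_x$, which proves property 4. ∎

**Lemma 5.** *In case (c), $\psi\circ F\le c$ on $\overline U$.*

*Proof.* Let $\psi\circ F$ attain its maximum at $\xi$, and put $p=F(\xi)$. Since $\psi$ has no local maximum, $\xi\notin U\setminus\Sigma$.

Suppose that $\xi\in Z$, and let $x$ be a foot point. Apply Lemma 1 to $e^{-C_0\rho_x}-e^{-C_0T}$ and $\psi-\psi(p)$. We obtain $z$ with $\rho_x(z)<T$ and $\psi(z)>\psi(p)$. The point $s_x(z)$ contradicts maximality. Hence $\xi\in\Sigma$. ∎

## 5. Existence of the filling

The following proposition is the main step.

**Proposition 6.** *For every collar, $F:\overline U\to M$ is locally injective.*

*Proof.* We need only consider a point $\xi\in Z$. Use the notation of Lemma 4, with $\ell=T$, and put
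$$v_x=e^{-C_0\rho_x}-e^{-C_0T},\qquad H_x=\{z\in B:v_x(z)>0\}=\{\rho_x<T\}.$$
On $H_x$, the map $s_x$ is a continuous section of the local diffeomorphism $F:U\setminus\Sigma\to M$. Such a section is an open map. Two such sections agree on an open and closed subset of their common domain.

*Step 1: uniform versions of Lemmas 1 and 2.* Apply Lemma 2 to $v_x,v_y$ for each $(x,y)\in K\times K$. It gives a neighbourhood $V\Subset B$ of $p$ that works for all nearby pairs of parameters. Finitely many of these sets of pairs cover $K\times K$. Let $B'$ be the intersection of the corresponding neighbourhoods $V$. There is then an open set $O'$, with $K\subset O'\subset O$, such that
$$H_x\cap H_y\cap B'\ \text{ lies in one component of }\ H_x\cap H_y\qquad(x,y\in O').\tag{3}$$

By Lemma 1, any three of the sets $H_x$ with $x\in K$ have a common point in $B'$. This is an open condition on the three parameters. Since $K$ is compact, we may shrink $O'$ so that
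$$H_x\cap H_y\cap H_w\cap B'\ne\emptyset\qquad(x,y,w\in O').\tag{4}$$

*Step 2: an equivalence relation.* For $x,y\in O'$, write $x\sim y$ if $s_x=s_y$ at some point of $H_x\cap H_y\cap B'$. By (3), the two sections then agree on all of that set. By (4), the relation is reflexive and transitive, so it is an equivalence relation.

For each equivalence class $\mathcal C$ put
$$\Omega_{\mathcal C}=\bigcup_{x\in\mathcal C}s_x(H_x\cap B').$$
These sets are open in $U$. They are pairwise disjoint, because $s_x(z)=s_y(z')$ implies $z=z'$ and hence $x\sim y$.

*Step 3: only one class occurs near $\xi$.* Let $D$ be the open ball of radius $r$ about $\xi$ in $\overline U$. Take $r$ so small that $F(D)\subset B'$, that all foot points of points of $D$ lie in $O'$, and that property 4 of Lemma 4 holds on $D$. By that property, the sets $\Omega_{\mathcal C}$ cover $D\cap U$.

The set $D\cap U$ is connected. Indeed, given $a,b\in D\cap U$, choose $o\in U$ so close to $\xi$ that both are at distance less than $r-\operatorname{dist}(o,\xi)$ from $o$. Almost shortest paths in $U$ from $o$ to $a$ and to $b$ then stay in $D$.

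Hence $D\cap U\subset\Omega_{\mathcal C}$ for a single class $\mathcal C$. Let $x$ be a foot point of some $a\in D$. For $t$ slightly less than $d(a)$, the point $\gamma_x(t)$ lies both in $D\cap U$ and in $s_x(H_x\cap B')$. Therefore $x\in\mathcal C$.

*Step 4: injectivity on $D$.* Let $a,b\in D$ satisfy $F(a)=F(b)=z$, and choose foot points $x$ and $y$. Then $x\sim y$ by Step 3. By property 4 we have $v_x(z)\ge0$, $v_y(z)\ge0$, $a=s_x(z)$ and $b=s_y(z)$. Lemma 1 gives points $z_j\to z$ in $H_x\cap H_y\cap B'$. Thus
$$a=\lim s_x(z_j)=\lim s_y(z_j)=b.\qquad∎$$

Say that a collar $U'$ of depth $T'\ge T$ *extends* $U$ if $U=\{d'<T\}$ and the immersions agree there.

**Proposition 7.** *Every collar has an extension of strictly greater depth.*

*Proof.* If $Z$ is empty, then $U$ is compact and is itself a collar of any greater depth. Assume that $Z\ne\emptyset$. We first embed $\overline U$ in a manifold over $M$.

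By Proposition 6 and compactness, there is $\varepsilon>0$ such that $F(a)\ne F(b)$ whenever $0<\operatorname{dist}(a,b)\le2\varepsilon$. By compactness again, there is $\eta>0$ such that
$$\varepsilon\le\operatorname{dist}(a,b)\le2\varepsilon\quad\Longrightarrow\quad\operatorname{dist}(F(a),F(b))\ge2\eta.\tag{5}$$
For $a\in\overline U$, let $B_a\subset M$ be the open ball of radius $\eta$ about $F(a)$. In the disjoint union of the $B_a$, identify $(a,z)$ with $(b,z)$ when $\operatorname{dist}(a,b)<\varepsilon$. By (5), this relation is transitive. Let $Y$ be the quotient and $\pi:Y\to M$ the projection.

Each $B_a$ is an open chart of $Y$. Two charts are either disjoint or glued along the whole of $B_a\cap B_b$. So distinct points with the same projection lie in disjoint charts, and $Y$ is Hausdorff. The charts indexed by a countable dense subset of $\overline U$ cover $Y$. Thus $Y$ is a smooth manifold and $\pi$ is a local diffeomorphism.

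The map $a\mapsto[a,F(a)]$ is continuous, and it is injective by the choice of $\varepsilon$. It therefore embeds the compact space $\overline U$ in $Y$, with $\pi=F$ on $\overline U$. On $U$ it is a smooth embedding of codimension zero.

Let $Y^+$ be the union of $U$ with an open neighbourhood of $Z$ in $Y$ whose closure misses $\Sigma$. This is a manifold with boundary $\Sigma$. Give it the metric $\pi^*\hat g$, and let $d^+$ be the distance to $\Sigma$.

A path from $\Sigma$ that leaves $U$ does so first at a point of $Z$, after length at least $T$. Hence $d^+=d$ on $U$, $\{d^+<T\}=U$, and
$$\{d^+\le T+r\}\subset\overline U\cup\{\operatorname{dist}(\cdot,Z)\le r\}.$$
For small $r>0$ the right side is compact. In case (c), Lemma 5 shows that $\psi\circ\pi\le c+\frac12$ on it for small $r$. Thus $\{d^+<T+r\}$ is a collar of depth $T+r$ extending $U$. ∎

*Proof of existence in Theorem A.* Suppose that there is no filling. By (2), all collars have depth at most $T_0$. Start with any collar $U_1$. Choose $U_{j+1}$ extending $U_j$, with depth $T_{j+1}$ within $1/j$ of the supremum of the depths of all extensions of $U_j$.

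The union of the $U_j$ is a collar of depth $T=\lim T_j$. Any extension of it extends every $U_j$, so its depth is at most $T_{j+1}+1/j$ for all $j$, and hence at most $T$. This contradicts Proposition 7. ∎

## 6. Uniqueness

Let $W$ be a filling and let $T>0$. Then $U=\{d<T\}$ is a collar of depth $T$. Its inclusion in $W$ extends to a continuous surjection
$$j:\overline U\to\{d\le T\}\subset W$$
that preserves $d$ and $F$. We claim that $j$ is injective, and hence a homeomorphism.

Suppose that $j(\xi)=j(\xi')=a$ with $\xi,\xi'\in Z$, and put $p=F(a)$. Choose a foot point of each, and let $(\rho,s)$ and $(\rho',s')$ be the corresponding data from Lemma 4. Near $p$, both $j\circ s$ and $j\circ s'$ agree on their domains with the local inverse of $F$ at $a$. Lemma 1 gives $z_i\to p$ with $\rho(z_i)<T$ and $\rho'(z_i)<T$. For large $i$ we get $s(z_i)=s'(z_i)$ in $U$. Passing to the limit gives $\xi=\xi'$.

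Now let $(W',F')$ be another filling. For small $t$ there is a diffeomorphism $I:\{d<t\}\to\{d'<t\}$ fixing $\Sigma$ with $F'\circ I=F$. Whenever such a map exists it is unique, by connectedness. Suppose that the supremum $T$ of these $t$ is finite. Then $I$ exists for $t=T$, and by the claim it extends to a homeomorphism $\{d\le T\}\to\{d'\le T\}$.

The graph of this homeomorphism is a compact subset of the fibre product $\{(a,a'):F(a)=F'(a')\}$. Both projections are local diffeomorphisms near the graph and injective on it. They are therefore injective on a neighbourhood of it.

So $I$ extends to a diffeomorphism over $M$ between neighbourhoods of $\{d\le T\}$ and $\{d'\le T\}$. It preserves lengths, so for small $r>0$ it maps $\{d<T+r\}$ onto $\{d'<T+r\}$. This contradicts the choice of $T$, and proves uniqueness. ∎

## 7. The handle decomposition

This step follows the method of [Sh1, Wu], with Richberg's smoothing argument. We include it to cover all three cases.

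Regard $W$ as a collar of large depth, and apply Lemma 4 at an interior point $\xi$. We have $s_x(p)=\xi$ for $x\in K$. After shrinking $O$ and $B$, every $s_x$ is therefore the local inverse of $F$ at $\xi$. If $L\subset O$ is a compact neighbourhood of $K$, properties 3 and 4 give
$$d=\min_{x\in L}\ \rho_x\circ F\quad\text{near }\xi.\tag{6}$$

Choose $t_0$ small and put $W'=\{d\ge t_0\}$, which is diffeomorphic to $W$. Let $V_0=\{t_0\le d<3t_0\}$. On $\overline{V_0}$, the function $d$ is smooth with strictly $q$-convex level sets. Cover $\{d\ge2t_0\}$ by open sets $V_1,\dots,V_m$ whose closures lie in $\{d>t_0\}$ and carry representations (6).

For large $C$, the function $u=e^{-Cd}$ is then, on each $\overline{V_\alpha}$, the maximum of a $C^2$-compact family of strictly $q$-convex functions. For $\alpha=0$ the family consists of $u$ alone.

Choose smooth functions $\theta_\alpha:W'\to[0,1]$, compactly supported in $V_\alpha$, such that the sets $\{\theta_\alpha=1\}$ cover $W'$. Fix $\varepsilon>0$ so small that adding $3\varepsilon\theta_\alpha$ keeps every member of the $\alpha$-th family strictly $q$-convex. Select finitely many members $v_{\alpha i}$ with $\max_i v_{\alpha i}>u-\varepsilon$ on $\overline{V_\alpha}$, and put $w_{\alpha i}=v_{\alpha i}+3\varepsilon\theta_\alpha$.

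Let $\chi$ be an even smooth probability density supported in $(-\varepsilon/2,\varepsilon/2)$. Define
$$\tilde u(a)=\int\max_{(\alpha,i):\ a\in V_\alpha}\big(w_{\alpha i}(a)+\tau_{\alpha i}\big)\ \prod_{\alpha,i}\chi(\tau_{\alpha i})\,d\tau_{\alpha i}.$$
At every point, one of the functions $w_{\alpha i}$ exceeds $u+2\varepsilon$. Outside the support of $\theta_\alpha$ we have $w_{\alpha i}\le u$, so there these terms never attain the maximum.

Locally, therefore, $\tilde u=\mathcal M(w_1,\dots,w_r)$ for a fixed list of the functions. Here $\mathcal M$ is smooth and convex, and its partial derivatives are nonnegative with sum $1$. Hence $\tilde u$ is smooth, and
$$\nabla^2\tilde u\ge\sum_j\partial_j\mathcal M\cdot\nabla^2w_j.$$
So $\tilde u$ is strictly $q$-convex.

Near $\partial W'$ we have $\tilde u=u+3\varepsilon$, and $\tilde u$ has no interior maximum. Thus $\partial W'$ is a regular level set on which $\tilde u$ is maximal. A small perturbation in the interior makes $\tilde u$ a Morse function and preserves strict $q$-convexity. All its critical points then have index at most $q-1$. This completes the proof of Theorem A. ∎

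## 8. Proofs of the corollaries

**Corollary B.** The filling $W$ has the homotopy type of a complex of dimension at most $q-1$. Dually, it is obtained from $\Sigma$ by attaching cells of dimension at least $n+2-q\ge3$. Hence
$$\pi_1(\Sigma)\cong\pi_1(W),\qquad H_i(\Sigma;G)\cong H_i(W;G)\quad\text{for }i\le n-q.\tag{7}$$
This gives the vanishing. For $q=2$, $W$ is a ball with $1$-handles attached, and its boundary is as stated. ∎

**Corollary C.** Necessity is Theorem A. For sufficiency we use Sha's handle theorem [Sh2]: in any Riemannian manifold, a handle of index at most $q-1$ can be attached to a domain with strictly $q$-convex boundary so that the new boundary is strictly $q$-convex.

Given an immersion $F:W\to M$, give $W$ the metric $F^*g$. Start with a small convex ball in its interior and attach the handles in turn. We obtain a domain diffeomorphic to $W$ with strictly $q$-convex boundary. The restriction of $F$ to this boundary is the required immersion. ∎

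**Corollary D.** The bivectors $e_0\wedge e_i$ are orthonormal, so a $k$-positive curvature operator gives $\mathrm{Ric}_k>0$. Also $k\le n-1$. Theorem A(b) gives a filling $W$ with handles of index at most $k-1$.

By the result of [CO] quoted in the introduction, applied to an oriented cover, $\pi_1(\Sigma)$ is finite. The universal cover $\widetilde\Sigma\to M$ satisfies the same hypotheses, so $\widetilde\Sigma$ is a rational homology sphere. By (7), it is the boundary of the universal cover $\widetilde W$.

Since $k-1\le n-k$, applying (7) to $\widetilde W$ shows that $\widetilde W$ is rationally acyclic. Therefore
$$1=\chi(\widetilde W)=|\pi_1(W)|\,\chi(W).$$
So $W$ and $\Sigma$ are simply connected, and $W$ is rationally acyclic.

If $n\le4$, then $W$ is a simply connected $1$-handlebody, hence a ball. Now let $n\ge5$. In cases 1 and 3, Theorem A applies with $q=3$, so $W$ has the homotopy type of a $2$-complex. Then $H_2(W;\mathbb Z)$ is free, and hence zero. In case 2, (7) shows that the reduced integral homology of $W$ is torsion-free, and hence zero.

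In each case $W$ is contractible, has simply connected boundary, and has dimension at least $6$. By Smale's $h$-cobordism theorem, it is diffeomorphic to a ball. ∎

**Corollary E.** The Gauss equation and $\sec\le0$ give $(\sum k_i)^2-\sum k_i^2\ge\operatorname{scal}_\Sigma>0$. The mean curvature vector thus never vanishes, and we can choose a global normal with $\sum k_i>0$. Then $\sum k_i>|k_n|$, so $k_1+\dots+k_{n-1}>0$. Apply Theorem A(c). ∎

## 9. Sharpness

**The theorem fails for $q=n$ in every $M$.** Let $\mathcal T\cong D^2\times S^{n-1}$ be the closed $\varepsilon$-neighbourhood of a round $S^{n-1}\subset\mathbb R^{n+1}$. Its boundary is strictly mean convex for small $\varepsilon$. Let $f$ be the double cover of $\partial\mathcal T$ along the circle factor.

In a filling of $f$, every point would lie on a shortest normal segment. Such a segment has length at most the focal distance $\varepsilon$. So $F$ would map $W$ to $\mathcal T$, interior to interior and boundary to boundary, and would be a covering map. The circle factor is contractible in $\mathcal T$, so it would lift to a closed loop in $\Sigma$. It does not, so there is no filling.

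Existence of a filling does not depend on the metric. A small copy of this example in a normal coordinate chart gives a counterexample in any $M$, with arbitrarily large mean curvature.

**Positive Ricci curvature does not suffice.** Let $n\ge3$. On $S^2\times S^{n-1}$ take the metric
$$dr^2+\sin^2r\,d\theta^2+(1-\delta\cos r)^2g_{S^{n-1}}.$$
It has $\mathrm{Ric}=\mathrm{Ric}_n>0$ for small $\delta>0$, and the hypersurface $\{r=\pi/4\}$ is strictly convex. Its double cover along the circle has no filling, by the same argument with $\mathcal T=\{r\le\pi/4\}$.

**The threshold in (a) is sharp.** For $\kappa\ge0$, consider $\mathbb R\times T^n$ with the complete metric $dt^2+e^{2\kappa t}g_{\rm flat}$. It has constant curvature $-\kappa^2$. The torus $\{t=0\}$ has all $k_i=\kappa$. It is not null-homologous, so it has no filling.

**Completeness is necessary in Corollary D.** Every spherical space form $S^n/\Gamma$ is a totally geodesic hypersurface of $(-\frac\pi2,\frac\pi2)\times S^n/\Gamma$ with the metric $dt^2+\cos^2t\,g_{S^n/\Gamma}$, which has constant curvature $1$.
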